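\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bth}{\bar\theta}
\newcommand{\CC}{\mathbb C}
\newcommand{\BV}{\mathbf B}
\newcommand{\CV}{\mathbf C}
\newcommand{\ff}{\mathsf f}
\newcommand{\sR}{\mathsf R}
\newcommand{\sH}{\mathsf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
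\newcommand{\rvec}{|0\rangle}
\newcommand{\lvec}{\langle0|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\LARGE\bf Scalar product of twisted $\mathfrak{gl}_N$ modified Bethe vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
We study $\mathfrak{gl}_N$-invariant integrable models with non-diagonal twists. We compute the scalar product of two off-shell modified Bethe vectors for any $N$, any highest weight, and four independent twist matrices. It is a sum over partitions with coefficients built from modified Izergin determinants, and for $N=2$ it contains the formula of Belliard, Slavnov and Vallet. We also find modified Bethe equations under which these vectors give all the eigenvectors of the inhomogeneous $\mathfrak{gl}_N$ XXX chain with a generic twist. For this chain, the scalar product of an on-shell and a semi-on-shell vector is a product of two determinants whose size is the number of sites.
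\end{abstract}

\section{Introduction}

When a spin chain has a non-diagonal twist, its highest weight vector is in general not an eigenvector of the transfer matrix. The modified algebraic Bethe ansatz (MABA) keeps this vector as a reference state and takes the creation operators from a transformed monodromy matrix $AT(u)B$ \cite{BP15,BSV18a}.

For $\mathfrak{gl}_2$-invariant models, Belliard, Slavnov and Vallet computed the scalar product of two off-shell modified Bethe vectors built with the same matrices $A$ and $B$ \cite[Theorem~6.1]{BSV18}. Their result is a sum over partitions of products of two modified Izergin determinants. Determinant representations were later found for the case where one vector is on-shell \cite{BS19a,BS19b} and for overlaps of eigenvectors with different twists \cite{BS21,BH25}. The modified Izergin determinant was also identified with a six-vertex partition function with general walls \cite{BPS24}. All these results concern $\mathfrak{gl}_2$. The extension to higher rank was posed as a problem in \cite{BSV18}, where the construction of the Bethe vectors was named as the main difficulty.

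In higher rank, sum formulas are known for ordinary Bethe vectors \cite{Res86,HLPRS17}. Their highest coefficient was expressed through Izergin determinants for $N=3$ \cite{Whe14,BPRS12} and by recursions for all $N$ \cite{HLPRS17}. Chains with a general twist have been solved by separation of variables \cite{GLS17,MN19,RV19}, which also yields determinants for the scalar products of separate states \cite{CGL19,GLR21}. For $N=3$, the states of \cite{GLS17} were identified in \cite{LS18} with semi-on-shell Bethe vectors of a monodromy matrix with a triangular twist.

In this paper we extend the theorem of \cite{BSV18} to $\mathfrak{gl}_N$, with no relation assumed between the twists of the two vectors (theorem~\ref{T-sum}). For triangular twists the result takes the Izergin--Korepin--Reshetikhin form, and its highest coefficient is an explicit sum of products of $N(N-1)/2$ modified Izergin determinants (theorem~\ref{T-IK}). We then show that the vectors in these formulas solve the spectral problem. They give all the eigenvectors of the inhomogeneous fundamental chain with a generic twist (theorem~\ref{T-chain}), and the determinant representation of \cite{BS19a} extends to them (theorem~\ref{T-det}). We also obtain modified Bethe equations for all irreducible finite-dimensional representations (theorem~\ref{T-rep}).

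Some of our tools are known. The idea of diagonalizing the vacuum average of a product of monodromy matrices goes back to \cite{Res86}. The basis that does this is the Gelfand--Tsetlin or $F$-basis \cite{MS96,RTV15}. Parametrizing matrices by planar networks is standard in total positivity \cite{FZ00}. The on-shell results rest on a further observation: a semi-on-shell modified Bethe vector is the projection of an eigenvector of a chain of larger rank.

Sections~\ref{S-basic} and~\ref{S-not} describe the models and the notation. Section~\ref{S-act} contains the multiple actions that we need. The sum formulas are proved in section~\ref{S-SP}, and on-shell vectors are studied in section~\ref{S-on}. Appendix~\ref{A-H} deals with the spectrum of the fundamental chain, and appendix~\ref{A-nest} with the nested Bethe ansatz.

\section{Basic notions}\label{S-basic}

Fix a constant $c\ne0$ and put
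\begin{equation}
g(u,v)=\frac{c}{u-v},\qquad f(u,v)=1+g(u,v),\qquad h(u,v)=\frac{f(u,v)}{g(u,v)}.
\end{equation}
Let $U=\CC^N$, with standard basis $e_k$ and dual basis $e^k$. The $R$-matrix is $R(u,v)=I+g(u,v)P$, where $P$ permutes the factors of $U\otimes U$. It satisfies the Yang--Baxter equation and $R(u,v)R(v,u)=f(u,v)f(v,u)$. For any linear map $G$, also between spaces of different dimensions,
\begin{equation}\label{inv}
(G\otimes G)R(u,v)=R(u,v)(G\otimes G).
\end{equation}

The entries $t_{ij}(u)$ of the monodromy matrix $T(u)$ act in a space $\cH$. They obey the RTT relation $R_{12}(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u,v)$, that is,
\begin{equation}\label{CR}
[t_{ij}(u),t_{kl}(v)]=g(u,v)\bigl(t_{kj}(v)t_{il}(u)-t_{kj}(u)t_{il}(v)\bigr).
\end{equation}
We assume that there are a highest weight vector and its dual, with $\langle0|0\rangle=1$ and
\begin{equation}\label{vac}
t_{ii}(u)\rvec=\lambda_i(u)\rvec,\qquad \lvec t_{ii}(u)=\lambda_i(u)\lvec,\qquad
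t_{ij}(u)\rvec=0,\quad \lvec t_{ji}(u)=0\quad(i>j).
\end{equation}
The functions $\lambda_i$ are arbitrary until section~\ref{S-on}. For any $N\times N$ matrices $A,B,\tilde A,\tilde B$, the modified monodromy matrices
\begin{equation}\label{nu}
\nu(u)=AT(u)B,\qquad \tilde\nu(u)=\tilde AT(u)\tilde B
\end{equation}
also satisfy the RTT relation, by \eqref{inv}.

\section{Notation and modified Izergin determinant}\label{S-not}

We follow the conventions of \cite{BSV18}. A bar denotes a set of parameters, and $\bu_j=\bu\setminus u_j$. A function $f$ or $\lambda_i$ with a set as an argument stands for the product over that set. The symbol $\bw\Rightarrow\{\bw_\so,\bw_\st\}$ denotes a partition into disjoint subsets, which may be empty. For a collection of sets $X=(\bx^1,\dots,\bx^r)$ we put
\begin{equation}
\ff(X)=\prod_{k>l}f(\bx^k,\bx^l).
\end{equation}
A family of parameters is {\it regular} if no two of them differ by $0$ or $\pm c$. Bethe parameters are assumed to form a regular family and to avoid the singularities of $T(u)$.

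\subsection{Modified Izergin determinant}

For $\#\bu=n$ and $\#\bv=m$, the modified Izergin determinant is
\begin{equation}\label{K}
K^{(z)}_{n,m}(\bu|\bv)=\det_m\Bigl(\frac{f(\bu,v_j)f(v_j,\bv_j)}{h(v_j,v_k)}-z\delta_{jk}\Bigr)
=\sum_{\bv\Rightarrow\{\bv_\so,\bv_\st\}}(-z)^{\#\bv_\st}f(\bu,\bv_\so)f(\bv_\so,\bv_\st).
\end{equation}
The sum is the expansion in principal minors, which are Cauchy determinants. To compare our results with \cite{BSV18} we use two identities from appendix~A of that paper:
\begin{equation}\label{Kinv}
\begin{aligned}
K^{(z)}_{n,m}(\bu|\bv+c)&=\frac{(-z)^n(1-z)^{m-n}}{f(\bv,\bu)}K^{(1/z)}_{m,n}(\bv|\bu),\\
\overline K^{(z)}_{n,m}(\bu|\bv)&=(1-z)^{m-n}K^{(z)}_{m,n}(\bv|\bu).
\end{aligned}
\end{equation}
Here $\overline K$ is $K$ with $c$ replaced by $-c$. We sometimes omit the subscripts of $K$.

\subsection{A basis labelled by partitions}

Let $\bw$ be a regular set, and attach a copy $U_w$ of $U$ to each $w\in\bw$. Tensor factors are thus labelled by parameters, not by positions. Let $\sR_{uv}=R(u,v)/f(u,v)$ act in $U_u\otimes U_v$. If two orderings $\sigma=(\dots,u,v,\dots)$ and $\tau=(\dots,v,u,\dots)$ of $\bw$ differ by an exchange of neighbors, we set $\sR_{\tau\sigma}=\sR_{uv}$. By the Yang--Baxter equation and $\sR_{uv}\sR_{vu}=I$, this extends to all pairs of orderings so that $\sR_{\rho\tau}\sR_{\tau\sigma}=\sR_{\rho\sigma}$.

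Take one copy of $\bigotimes_wU_w$ for each ordering, identify the copies by the maps $\sR_{\tau\sigma}$, and call the resulting space $U(\bw)$. A vector or covector of this space is specified by a tensor and an ordering. By the RTT relation, the product
\begin{equation}
T(\bw)=T_{w_1}(w_1)\cdots T_{w_p}(w_p),
\end{equation}
taken in the ordering $(w_1,\dots,w_p)$, is a well-defined operator in $U(\bw)\otimes\cH$. By \eqref{inv}, a linear map $G:U\to U'$ applied to all the factors gives a map $U(\bw)\to U'(\bw)$, again denoted by $G$.

The $\sR$-matrices preserve tensor powers. Hence the tensor power of a vector or covector $b$ over a set $\bx$ does not depend on the ordering, and we denote it by $b[\bx]$. In a product $\beta_1\otimes\beta_2$ the parameters of $\beta_1$ always precede those of $\beta_2$. For a partition $X=(\bx^1,\dots,\bx^N)$ of $\bw$ we define
\begin{equation}\label{XY}
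\langle X|=e^1[\bx^1]\otimes\dots\otimes e^N[\bx^N],\qquad
|X\rangle=e_N[\bx^N]\otimes\dots\otimes e_1[\bx^1].
\end{equation}
The two orderings here are opposite. If $*$ denotes the reversal of an ordering, then $\sR_{\tau\sigma}^t=\sR_{\sigma^*\tau^*}$, as it suffices to check for one exchange. Therefore
\begin{equation}\label{transp}
\langle X|G|Y\rangle=\langle Y|G^t|X\rangle .
\end{equation}

\begin{prop}\label{P-orth}
Let $U=U'\oplus U''$, $\bw\Rightarrow\{\bx',\bx''\}$ and $\bw\Rightarrow\{\by',\by''\}$. Let $\beta'\in U'(\by')$ and $\beta''\in U''(\by'')$. Let $\alpha'$ and $\alpha''$ be covectors on $U'(\bx')$ and $U''(\bx'')$, composed with the projections of $U$ onto $U'$ and $U''$. Then
\begin{equation}\label{block}
\langle\alpha'\otimes\alpha''|\beta''\otimes\beta'\rangle=\delta_{\bx',\by'}\,
\frac{\langle\alpha'|\beta'\rangle\langle\alpha''|\beta''\rangle}{f(\by'',\by')}.
\end{equation}
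In particular,
\begin{equation}\label{orth}
\langle X|Y\rangle=\frac{\delta_{X,Y}}{\ff(Y)},\qquad \sum_Y\ff(Y)\,|Y\rangle\langle Y|=I.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $u\in\bx'\cap\by''$. Reordering inside $\bx'$ and inside $\by''$, we put $u$ first in both orderings. The transition between them then does not act on $U_u$. In this factor the vector lies in $U''$ and the covector vanishes on $U''$, so the pairing is zero. If $u\in\bx''\cap\by'$, we put $u$ last and argue in the same way.

Let now $\bx'=\by'$. We move the elements $u\in\by'$ through $\by''$ one at a time. If the term with $P$ is taken at some crossing, the factor $U_u$ ends up in $U''$ and is annihilated. Only the identity terms remain, and they give \eqref{block}.

The first equation \eqref{orth} follows by induction on $N$. It implies the second, because the number of partitions equals $\dim U(\bw)$.
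\end{proof}

\section{Multiple actions}\label{S-act}

We now compute the actions of the monodromy matrix and of the twists on the basis \eqref{XY}.

\subsection{Multiple action of the monodromy matrix}

\begin{prop}\label{P-diag}
The operator $\lvec T(\bw)\rvec$ multiplies $|Y\rangle$ by $\lambda_1(\by^1)\cdots\lambda_N(\by^N)$.
\end{prop}

\begin{proof}
In the ordering used for $|Y\rangle$, the components of the resulting vector are
\[
\lvec t_{i_1j_1}(w_1)\cdots t_{i_pj_p}(w_p)\rvec,\qquad j_1\ge\dots\ge j_p .
\]
Such a component vanishes for $i_p>j_p$ by \eqref{vac}. Let $i_p<j_p$. Relation \eqref{CR} expresses $t_{ij}t_{kl}$ through products whose left factor is $t_{kl}$ or $t_{kj}$. Using it repeatedly, we obtain products that begin with an operator $t_{i_pj}$ with $j\ge j_p>i_p$. These annihilate $\lvec$. For $i_p=j_p$ the last operator gives $\lambda_{j_p}(w_p)$, and we conclude by induction on $p$.
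\end{proof}

\subsection{Multiple action of the twist}

Let $G$ be an $r\times s$ matrix, and let $X$ and $Y$ be partitions of $\bw$ into $r$ and $s$ subsets. By \eqref{orth},
\begin{equation}\label{W}
\langle X|G=\sum_YW_G(X|Y)\langle Y|,\qquad W_G(X|Y)=\ff(Y)\langle X|G|Y\rangle .
\end{equation}
The coefficients $W_G$ are polynomials in the entries of $G$.

\begin{prop}\label{P-W}
The coefficients \eqref{W} have the following properties.
\begin{enumerate}
\item[(i)] $W_{GG'}(X|Y)=\sum_{Z}W_G(X|Z)W_{G'}(Z|Y)$.
\item[(ii)] $W_{G'\oplus G''}(X',X''|Y',Y'')=W_{G'}(X'|Y')W_{G''}(X''|Y'')$ if $X'$ and $Y'$ are partitions of the same set. Otherwise this coefficient is zero.
\item[(iii)] For a row $G=(g_1,g_2)$ one has $W_G=g_1^{\#\by^1}g_2^{\#\by^2}f(\by^2,\by^1)$. For the column $G=\binom11$ one has $W_G=1$.
\item[(iv)] Let $G$ be a $2\times2$ matrix. Put $\Delta=\det G$, $z=-G_{12}G_{21}/\Delta$, $\bw^{kl}=\bx^k\cap\by^l$ and $n_{kl}=\#\bw^{kl}$. Then
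\begin{equation}\label{W22}
W_G(X|Y)=G_{12}^{n_{12}}G_{21}^{n_{21}}G_{11}^{n_{11}-n_{22}}\Delta^{n_{22}}\,
f(\by^2,\by^1)\,K^{(z)}_{n_{11},n_{22}}(\bw^{11}|\bw^{22}+c).
\end{equation}
For $G_{11}\Delta=0$ the right hand side is understood as a limit.
\end{enumerate}
\end{prop}

\begin{proof}
Property (i) follows from \eqref{W}, and (ii) from \eqref{block}. Property (iii) holds because a tensor power is the same in every ordering.

To prove (iv), consider first the triangular matrices
\[
G_+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}=\bigl((1,x)\oplus1\bigr)\bigl(1\oplus\tbinom11\bigr),\qquad
G_-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}=\bigl(1\oplus(x,1)\bigr)\bigl(\tbinom11\oplus1\bigr).
\]
Properties (i)--(iii) give
\begin{equation}\label{Wtri}
W_{G_+(x)}=\delta_{n_{21},0}\,x^{n_{12}}f(\bw^{12},\bw^{11}),\qquad
W_{G_-(x)}=\delta_{n_{12},0}\,x^{n_{21}}f(\bw^{22},\bw^{21}).
\end{equation}
Now write $G=G_-(G_{21}/G_{11})\diag(G_{11},\Delta/G_{11})\,G_+(G_{12}/G_{11})$ and apply (i). By \eqref{Wtri}, the second subset of the intermediate partition lies in both $\bx^2$ and $\by^2$. Calling it $\bw_\so$, we find
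\[
W_G=G_{12}^{n_{12}}G_{21}^{n_{21}}G_{11}^{n_{11}-n_{22}}
\sum_{\bw^{22}\Rightarrow\{\bw_\so,\bw_\st\}}\Delta^{\#\bw_\so}(G_{12}G_{21})^{\#\bw_\st}
f(\bw_\so,\bx^2\setminus\bw_\so)f(\by^2\setminus\bw_\so,\by^1).
\]
The product of the last two factors equals $f(\by^2,\by^1)f(\bw_\so,\bw_\st)/f(\bw_\so,\bw^{11})$. Since $1/f(v,u)=f(u,v+c)$, the sum is of the form \eqref{K}, and we obtain \eqref{W22}.
\end{proof}

\begin{rmk}\label{R-expl}
This proposition gives $W_G$ for every $G$. We can make $G$ square by adding zero rows or columns, together with empty subsets in $X$ or $Y$. By Gaussian elimination, a square matrix is a product $G_1\cdots G_d$, where each $G_a$ differs from the identity only in a $2\times2$ diagonal block. Then
\begin{equation}\label{chain}
W_G(X_0|X_d)=\sum_{X_1,\dots,X_{d-1}}\ \prod_{a=1}^dW_{G_a}(X_{a-1}|X_a).
\end{equation}
Here $X_a$ differs from $X_{a-1}$ only in the two subsets belonging to the block, and each factor is the modified Izergin determinant \eqref{W22} of that block. For $X=Y$, formula \eqref{W22} is the partition function found in \cite{BPS24} by another method.
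\end{rmk}

\section{Modified scalar product}\label{S-SP}

From now on $N\ge2$, and $\bu=(\bu^1,\dots,\bu^{N-1})$ and $\bv=(\bv^1,\dots,\bv^{N-1})$ are collections of sets of arbitrary cardinalities.

\begin{Def}
The modified Bethe vector and the dual modified Bethe vector are
\begin{equation}\label{BV}
\BV(\bv)=\ff(\bv)\,\langle\bv,\emptyset|\nu(\bv)|\emptyset,\bv\rangle\,\rvec,\qquad
\CV(\bu)=\ff(\bu)\,\lvec\,\langle\emptyset,\bu|\tilde\nu(\bu)|\bu,\emptyset\rangle .
\end{equation}
\end{Def}

The first expression is the usual formula for nested Bethe vectors \cite{KR83,TV13} with $T$ replaced by $\nu$. The factor $\ff(\bv)$ removes the denominators of the $\sR$-matrices. The dual vector is its image under the antimorphism $\nu_{ij}\mapsto\tilde\nu_{ji}$. For $N=2$ we get $\nu_{12}(\bv)\rvec$ and $\lvec\tilde\nu_{21}(\bu)$. In terms of the rows $a_k$ of $A$ and the columns $b_k$ of $B$,
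\begin{equation}\label{BVab}
\BV(\bv)=\ff(\bv)\,\bigl(a_1[\bv^1]\otimes\dots\otimes a_{N-1}[\bv^{N-1}]\bigr)\,T(\bv)\,
\bigl(b_N[\bv^{N-1}]\otimes\dots\otimes b_2[\bv^1]\bigr)\rvec .
\end{equation}

\subsection{Arbitrary twists}

Let $\cA$ be the $(2N-2)\times N$ matrix formed by the last $N-1$ rows of $\tilde A$ followed by the first $N-1$ rows of $A$. Let $\cB$ be formed in the same way from $B^t$ and $\tilde B^t$.

\begin{thm}\label{T-sum}
For arbitrary matrices $A,B,\tilde A,\tilde B$, the scalar product $S(\bu|\bv)=\CV(\bu)\BV(\bv)$ is
\begin{equation}\label{SP}
S(\bu|\bv)=\ff(\bu)\ff(\bv)\sum_{Y}\frac{\lambda_1(\by^1)\cdots\lambda_N(\by^N)}{\ff(Y)}\;
W_{\cA}(\bu,\bv|Y)\,W_{\cB}(\bv,\bu|Y).
\end{equation}
The sum runs over all partitions $Y=(\by^1,\dots,\by^N)$ of the set $\bw$ of all Bethe parameters. The coefficients $W$ are expressed through modified Izergin determinants by \eqref{W22} and \eqref{chain}.
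\end{thm}

\begin{proof}
In the product of the two vectors \eqref{BV}, the monodromy matrices combine into $T(\bw)$, in an ordering where $\bu$ precedes $\bv$. The covector on its left and the vector on its right are
\[
\langle\emptyset,\bu|\tilde A\otimes\langle\bv,\emptyset|A=\langle\bu,\bv|\cA,\qquad
\tilde B|\bu,\emptyset\rangle\otimes B|\emptyset,\bv\rangle=\cB^t|\bv,\bu\rangle .
\]
Here $(\bu,\bv)$ and $(\bv,\bu)$ are partitions into $2N-2$ subsets. We insert the decomposition of the identity \eqref{orth} to the right of $\lvec T(\bw)\rvec$ and use proposition~\ref{P-diag}. Equations \eqref{transp} and \eqref{W} then give \eqref{SP}.
\end{proof}

Let us recover the result of \cite{BSV18}. There $N=2$, $\tilde A=A$, $\tilde B=B$, both matrices have determinant $1$ and diagonal entries $\sqrt\mu$, and $A_{21}=\sqrt\mu\,\beta_1$, $B_{21}=\sqrt\mu\,\beta_2$. Thus $\Delta=-1$ and $z=\mu$ for both $\cA$ and $\cB$. Put $\by^1=\{\bu_\st,\bv_\so\}$ and $\by^2=\{\bu_\so,\bv_\st\}$, and let $n_\so,n_\st,m_\so,m_\st$ be the cardinalities of $\bu_\so,\bu_\st,\bv_\so,\bv_\st$. By \eqref{W22} and \eqref{Kinv}, the coefficient of $\lambda_1(\by^1)\lambda_2(\by^2)$ in \eqref{SP} is
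\[
(-\mu)^{n_\so+n_\st}(-\beta_1)^{n_\st-m_\st}(-\beta_2)^{n_\so-m_\so}f(\by^2,\by^1)\,
K^{(\mu)}(\bu_\st|\bv_\st+c)\,\overline K^{(\mu)}(\bu_\so|\bv_\so-c).
\]
This is the coefficient in Theorem~6.1 of \cite{BSV18}, as it is written in the proof of Corollary~6.1 there.

\subsection{Triangular twists and the modified highest coefficient}

Let now $A,B$ be upper triangular and $\tilde A,\tilde B$ lower triangular, all with unit diagonal. For $N=2$ this covers generic twists up to normalization, because $\nu_{12}$ involves only $a_1$ and $b_2$, and similarly for $\tilde\nu_{21}$. We define the {\it modified highest coefficient} by
\begin{equation}\label{Z}
Z_{\tilde A,A}(\bu|\bv)=\frac{W_{\cA}(\bu,\bv|Y_0)}{\prod_{i>j+1}f(\bu^i,\bv^j)},\qquad
\by_0^k=\{\bu^k,\bv^{k-1}\},
\end{equation}
where $\bu^N=\bv^0=\emptyset$.

To write it explicitly, consider the staircase lattice with vertices $(i,j)$, $1\le j\le i\le N-1$, placed like the entries of a matrix. A path enters row $i$ from the left at $(i,1)$, or column $j$ from below at $(N-1,j)$, and moves up or to the right. It ends at {\it exit} $k$ if it leaves $(k,k)$ upwards, and at exit $k+1$ if it leaves $(k,k)$ to the right. At the vertex $(i,j)$, a turn upwards has weight $p_{ij}$, a turn to the right has weight $q_{ij}$, and going straight has weight $1$.

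Let $\tilde A_{i+1,k}$ be the total weight of the paths from row $i$ to exit $k$, and let $A_{jk}$ be that of the paths from column $j$ to exit $k$. These matrices have the required triangular form. Up to terms of higher order, $\tilde A_{i+1,j}=p_{ij}$ and $A_{j,i+1}=q_{ij}$ for $j\le i$. Hence the polynomial map $(p,q)\mapsto(\tilde A,A)$ has an invertible differential at zero, and it parametrizes generic pairs $(\tilde A,A)$.

Suppose that each Bethe parameter is assigned a path, starting in row $i$ for $u\in\bu^i$ and in column $j$ for $v\in\bv^j$. Paths may share edges. At the vertex $(i,j)$, let $\by^{\uparrow}$ and $\by^{\to}$ be the parameters that leave upwards and to the right. Let $\bar\xi\subset\by^{\uparrow}$ and $\bar\eta\subset\by^{\to}$ be those that have turned there, with cardinalities $a$ and $b$. We give the vertex the weight
\begin{equation}\label{V}
V_{ij}=p_{ij}^{\,a-b}(p_{ij}q_{ij}-1)^{b}f(\by^{\to},\by^{\uparrow})\,K^{(\mu_{ij})}_{a,b}(\bar\xi|\bar\eta+c),
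\qquad \mu_{ij}=\frac1{1-p_{ij}q_{ij}} .
\end{equation}

\begin{thm}\label{T-IK}
For triangular twists the scalar product is
\begin{multline}\label{IK}
S(\bu|\bv)=\sum\ \prod_{k=1}^{N-1}\lambda_{k+1}(\bu^k_\so)\lambda_{k+1}(\bv^k_\st)\lambda_k(\bu^k_\st)\lambda_k(\bv^k_\so)
f(\bu^k_\so,\bu^k_\st)f(\bv^k_\st,\bv^k_\so)\\
\times\prod_{k=1}^{N-2}f(\bu^{k+1}_\st,\bu^k_\so)f(\bv^{k+1}_\so,\bv^k_\st)\;\;
Z_{\tilde A,A}(\bu_\st|\bv_\st)\,Z_{B^t,\tilde B^t}(\bv_\so|\bu_\so).
\end{multline}
The sum runs over all partitions $\bu^k\Rightarrow\{\bu^k_\so,\bu^k_\st\}$ and $\bv^k\Rightarrow\{\bv^k_\so,\bv^k_\st\}$, with arbitrary cardinalities. In the parametrization above,
\begin{equation}\label{Zpath}
Z_{\tilde A,A}(\bu|\bv)=\frac1{\prod_{i>j+1}f(\bu^i,\bv^j)}\ \sum_{\rm paths}\ \prod_{1\le j\le i\le N-1}V_{ij},
\end{equation}
where the paths of $\bu^k$ end at exit $k$ and the paths of $\bv^k$ end at exit $k+1$.
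\end{thm}

\begin{proof}
Both sides of \eqref{IK} are polynomial in the twists, so we may take the twists generic. By construction, $\cA$ is a product of matrices with one block $\bigl(\begin{smallmatrix}p_{ij}&1\\1&q_{ij}\end{smallmatrix}\bigr)$ each, followed by $1\oplus\binom11\oplus\dots\oplus\binom11\oplus1$. The rows of a block correspond to arrival from the left and from below, and its columns to departure upwards and to the right. By proposition~\ref{P-W}, $W_\cA(\bu,\bv|Y)$ is the sum of $\prod V_{ij}$ over the families of paths in which $\by^k$ ends at exit $k$. In particular, \eqref{Zpath} holds.

On the lattice of $\cA$, a parameter of $\bu^k$ can reach only exits $\le k+1$, and a parameter of $\bv^k$ only exits $\ge k$. On the lattice of $\cB$ the roles of $\bu$ and $\bv$ are exchanged. Hence the only partitions that contribute to \eqref{SP} are
\[
\by^k=\{\bu_\so^{k-1},\bu^k_\st,\bv^k_\so,\bv^{k-1}_\st\}.
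\]

On the lattice of $\cA$, the parameters with subscript I must go straight, so they enter \eqref{V} only through $f(\by^\to,\by^\uparrow)$. A path of $\bu^k_\st$ makes an upward step from row $k$ only, and a step to the right from each column $j<k$. A path of $\bv^k_\st$ makes an upward step from each row $i>k$, and a step to the right from column $k$ only. This holds for every choice of the paths. Therefore $W_\cA(\bu,\bv|Y)$ equals the numerator of $Z_{\tilde A,A}(\bu_\st|\bv_\st)$ in \eqref{Z} multiplied by
\[
\Pi=\prod_kf(\bu^k_\so,\bu^k_\st)f(\bv^k_\st,\bv^k_\so)\prod_{i\ge j}f(\bu^i_\so,\bv^j_\so)
\prod_{i>j}f(\bu^i_\so,\bv^j_\st)f(\bu^i_\st,\bv^j_\so).
\]
Likewise, $W_\cB(\bv,\bu|Y)$ equals the numerator of $Z_{B^t,\tilde B^t}(\bv_\so|\bu_\so)$ multiplied by $\Pi'$, which is obtained from $\Pi$ by the exchanges $\bu\leftrightarrow\bv$ and ${\rm I}\leftrightarrow{\rm II}$.

It remains to simplify $\ff(\bu)\ff(\bv)\Pi\,\Pi'/\ff(Y)$. We do this for each pair of parameters.
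\begin{itemize}
\item Let $u\in\bu^i$ and $v\in\bv^j$ have different subscripts. The numerator and the denominator both contain $f(u,v)$ for $i>j$ and $f(v,u)$ for $j>i$, so nothing remains.
\item For $u\in\bu^i_\so$ and $v\in\bv^j_\so$ there remains $1/f(v,u)$ if $j>i+1$. This is the denominator of $Z_{B^t,\tilde B^t}(\bv_\so|\bu_\so)$.
\item For two parameters of $\bu$ with the same subscript, the factors from $\ff(\bu)$ and $\ff(Y)$ cancel.
\item For $u\in\bu^i_\so$ and $u'\in\bu^j_\st$, the numerator contains $f(u,u')$ for $i>j$, its square for $i=j$, and $f(u',u)$ for $j>i$. The denominator contains $f(u,u')$ for $i\ge j$ and $f(u',u)$ for $j>i+1$. There remain $f(u,u')$ for $j=i$ and $f(u',u)$ for $j=i+1$.
\end{itemize}
The other pairs follow from the symmetry $\bu\leftrightarrow\bv$, ${\rm I}\leftrightarrow{\rm II}$. Collecting the factors we obtain \eqref{IK}.
\end{proof}

For $N=2$ there is one vertex, and \eqref{Kinv} gives $Z(\bu|\bv)=q^{m-n}K^{(1/\mu)}_{m,n}(\bv|\bu)$, where $n=\#\bu$ and $m=\#\bv$. Then \eqref{IK} is the modified Izergin--Korepin formula of \cite{BSV18}, now with independent parameters $\mu$ in the two determinants. For $N=3$ we find
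\begin{equation}
Z(\bu|\bv)=\sum_{\{\bu^2,\bv^1\}\Rightarrow\{\bw_\so,\bw_\st\}}V_{21}\;
q_{11}^{\#\bw_\so-\#\bu^1}q_{22}^{\#\bv^2-\#\bw_\st}\,
K^{(1/\mu_{11})}(\bw_\so|\bu^1)\,K^{(1/\mu_{22})}(\bv^2|\bw_\st),
\end{equation}
where $V_{21}$ is taken at $\by^\uparrow=\bw_\so$, $\by^\to=\bw_\st$, $\bar\xi=\bu^2\cap\bw_\so$ and $\bar\eta=\bv^1\cap\bw_\st$. This deforms the formula of \cite{BPRS12} with three Izergin determinants.

\section{On-shell modified Bethe vectors}\label{S-on}

We now relate the vectors \eqref{BV} to the transfer matrix $\cT(u)=\tr JT(u)$ with a twist $J$. We put $\chi(x)=\det(x-J)$. By an eigenvector we mean a common eigenvector of all $\cT(u)$. We consider the chains
\begin{equation}\label{model}
\cH=\bigotimes_{\alpha}\wedge^{l_\alpha}U,\qquad
T_0(u)=\overleftarrow{\prod_\alpha}\bigl(I+g(u,\theta_\alpha)P_{0\alpha}\bigr),\qquad
\rvec=\bigotimes_\alpha e_1\wedge\dots\wedge e_{l_\alpha}.
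\end{equation}
Here $1\le l_\alpha<N$, and $P_{0\alpha}$ is the sum of the permutations of the auxiliary space with the $l_\alpha$ factors of site $\alpha$. We have $\lambda_k(u)=\prod_{l_\alpha\ge k}f(u,\theta_\alpha)$, and we put $L=\sum_\alpha l_\alpha$. Up to a scalar factor in $T(u)$, every irreducible finite-dimensional representation of the Yangian is a quotient of the submodule generated by such a vector $\rvec$ \cite{Mol07}. We assume that no Bethe parameter differs from a $\theta_\alpha$ by $0$ or $\pm c$.

The {\it fundamental chain} is the case where all $l_\alpha=1$ and $\bth$ is regular. For it we define commuting operators $\sH_j$ by
\begin{equation}\label{Hdef}
\cT(u)=\tr J+\sum_{j=1}^Lg(u,\theta_j)f(\theta_j,\bth_j)\,\sH_j .
\end{equation}
For $H=(H_1,\dots,H_L)$ we introduce the Ruijsenaars--Schneider Lax matrix (see \cite{GZZ14})
\begin{equation}\label{Lax}
\cL(H|\bth)=\diag(H)\,\Gamma,\qquad \Gamma_{jk}=\frac{f(\theta_k,\bth_k)}{h(\theta_k,\theta_j)} .
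\end{equation}
We usually omit its second argument, and we write $\one=(1,\dots,1)^t$. If $J$ has a cyclic covector, then the joint eigenvalues of the $\sH_j$ are the solutions of $\chi(\cL(H))\one=0$ (proposition~\ref{P-spec}).

\subsection{Semi-on-shell vectors}

Suppose that the columns $b_k$ of $B$ form a basis in which $\rvec$ has the form \eqref{model}, and that $a_k(b_l)=0$ for $l<k<N$. Put $d_k=a_k(b_k)$ and
\begin{equation}\label{E}
E^k_j=d_k\,\frac{\lambda_k(v^k_j)}{\lambda_{k+1}(v^k_j)}\,\frac{f(\bv^k_j,v^k_j)}{f(v^k_j,\bv^k_j)}\,f(v^k_j,\bv^{k-1}),\qquad k=1,\dots,N-1 .
\end{equation}
As in \cite{LS18}, we call $\bv$ {\it semi-on-shell} if the ordinary Bethe equations hold at all levels but the last:
\begin{equation}\label{semi}
E^k_j=d_{k+1}f(\bv^{k+1},v^k_j),\qquad k=1,\dots,N-2 .
\end{equation}
For $N=2$ this condition is empty. We denote by $\BV(\bv;\Phi)$ the vector \eqref{BVab} with $b_N[\bv^{N-1}]$ replaced by $\Phi\in U(\bv^{N-1})$.

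Let $U_0$ be the span of $b_1,\dots,b_{N-1}$. Take any space $U'$ with an operator $J'$ and a linear map $\Omega:U'\to U$. On $\widehat U=U_0\oplus U'$ we define a map $\pi:\widehat U\to U$ and a twist $\widehat J$ by
\begin{equation}\label{hat}
\pi(z,y)=z+\Omega y,\qquad \widehat J(z,y)=\Bigl(\sum_{k<N}a_k(z+\Omega y)\,b_k,\ J'y\Bigr).
\end{equation}
Hats will denote the objects of the chain \eqref{model} built on $\widehat U$ with this twist.

\begin{prop}\label{P-proj}
Let $\bv$ be semi-on-shell. Let $\Phi\in U'(\bv^{N-1})$ be an eigenvector of the fundamental chain with twist $J'$ and inhomogeneities $\bv^{N-1}$, with $\sH_j\Phi=E^{N-1}_j\Phi$. Then $\BV(\bv;\Omega\Phi)=\pi\widehat\Psi$ for a vector $\widehat\Psi\in\widehat\cH$ that satisfies $\widehat\cT(u)\widehat\Psi=\widehat\Lambda(u)\widehat\Psi$, where
\begin{equation}\label{Lam}
\widehat\Lambda(u)=\sum_{k=1}^{N-1}d_k\lambda_k(u)f(u,\bv^{k-1})f(\bv^k,u)
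+\tr J'+\sum_jg(u,v^{N-1}_j)f(v^{N-1}_j,\bv^{N-1}_j)E^{N-1}_j .
\end{equation}
\end{prop}

\begin{proof}
Complete $b_1,\dots,b_{N-1}$ to a basis of $\widehat U$ by vectors of $U'$. These vectors do not occur in $\rvec$, so $\hat t_{ij}\rvec=\delta_{ij}\rvec$ for $i\ge N$. Hence $\hat\nu=\widehat J\,\widehat T$ acts on $\rvec$ as a block upper triangular matrix with diagonal blocks $d_1\lambda_1,\dots,d_{N-1}\lambda_{N-1},J'$. By \eqref{E} and \eqref{semi}, the function \eqref{Lam} has no poles at the Bethe parameters. The nested Bethe ansatz of appendix~\ref{A-nest} therefore applies. It shows that $\widehat\Psi=\widehat\BV(\bv;\Phi)$, built from $\hat\nu$, satisfies the eigenvalue equation.

For $k<N$ the $k$-th row of $\widehat J$ is $a_k\pi$. Thus, in $\pi\widehat\Psi$, the map $\pi$ acts from the left on all the auxiliary and quantum spaces. By \eqref{inv} we can move it to the right. There it fixes $\rvec$ and $b_2,\dots,b_{N-1}$, and it sends $\Phi$ to $\Omega\Phi$.
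\end{proof}

\subsection{The fundamental chain}

Let $e_1$ be a cyclic vector of $J$, as it is for a generic twist. Choose nonzero numbers $d_1,\dots,d_{N-1}$ with $\chi(d_1)\ne0$. Define a covector $s$ and a vector $\omega$ by
\begin{equation}\label{sw}
sJ^me_1=d_1^m\quad(0\le m<N),\qquad \omega=(d_1-J)e_1/\chi(d_1).
\end{equation}
The Cayley--Hamilton theorem gives $sJ^m\omega=\delta_{m,N-1}$ for $0\le m<N$, so $s$ and $\omega$ are cyclic. Hence the covectors
\begin{equation}\label{Newton}
b^k=s(J-d_1)\cdots(J-d_{k-1}),\qquad k=1,\dots,N,
\end{equation}
form a basis. We take the dual basis as the columns of $B$ and put $A=B^{-1}J$. Then $\cT(u)=\tr\nu(u)$, $b_1=e_1$, and $a_k=d_kb^k+b^{k+1}$ for $k<N$. We write $\langle s|$ and $|\omega\rangle$ for the $L$-th tensor powers of $s$ and $\omega$.

\begin{thm}\label{T-chain}
Consider the fundamental chain with these matrices $A$ and $B$, and put $H_j=d_1f(\bv^1,\theta_j)$.
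\begin{enumerate}
\item[(a)] $\langle s|\BV(\bv)=1$. In particular, $\BV(\bv)\ne0$.
\item[(b)] For semi-on-shell $\bv$, the vector $\BV(\bv)$ is an eigenvector if and only if the modified Bethe equations
\begin{equation}\label{MBE}
\chi\bigl(\cL(H)\bigr)\one=0
\end{equation}
hold. In this case $\sH_j\BV(\bv)=H_j\BV(\bv)$.
\item[(c)] Let $J$ be invertible and the $d_k$ generic. Then every eigenvector is proportional to such a vector $\BV(\bv)$ with $\#\bv^1=\dots=\#\bv^{N-1}=L$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) For $l>1$ we have $s(b_l)=0$, and hence $\langle s|T(u)b_l=b_l\langle s|$. Then \eqref{BVab} gives $\langle s|\BV(\bv)=W_G(\bv|\bv)$ with $G_{kl}=a_k(b_{l+1})$. This matrix is lower triangular with unit diagonal, so it is a product of blocks $G_-$. By \eqref{Wtri}, such a block can only move parameters to a subset with a smaller number, and it has coefficient $1$ if nothing moves. Thus $W_G(\bv|\bv)=1$.

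(b) Let $J'$ be the companion matrix of a nonconstant polynomial that annihilates $\cL(E^{N-1}|\bv^{N-1})$, and let $s'$ be a cyclic covector of $J'$. Proposition~\ref{P-spec} provides a vector $\Phi$ as required in proposition~\ref{P-proj}, with $\langle s'|\Phi=1$. Take $\Omega=b_Ns'$. Then $\Omega\Phi=b_N[\bv^{N-1}]$, so that $\BV(\bv)=\pi\widehat\Psi$. The residues of \eqref{Lam} at $u=\theta_j$ show that $\widehat\sH_j\widehat\Psi=H_j\widehat\Psi$.

For $k<N$ we have $b^k\pi\widehat J=a_k\pi=b^kJ\pi$. By induction, $sJ^m\pi=s\pi\widehat J^{\,m}$ for $m<N$. Let $Q\sim F$ be two polynomials related as in appendix~\ref{A-H}, with $Q$ of degree less than $N$ in each variable. Using (a), we obtain
\begin{equation}\label{key}
\langle s|Q(J_1,\dots,J_L)\BV(\bv)=\langle s\pi|Q(\widehat J_1,\dots,\widehat J_L)\widehat\Psi
=\langle s\pi|F(\widehat\sH)\widehat\Psi=F(H).
\end{equation}

Suppose that \eqref{MBE} holds. By proposition~\ref{P-spec}, there is an eigenvector $\Psi$ with eigenvalues $H_j$ and $\langle s|\Psi=1$. It also satisfies $\langle s|Q(J_1,\dots,J_L)\Psi=F(H)$. By proposition~\ref{P-H}(i), $Q$ can be any polynomial of degree less than $N$ in each variable. The corresponding covectors span $\cH^*$, so $\BV(\bv)=\Psi$.

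Conversely, \eqref{key} and proposition~\ref{P-H}(ii) give $\langle s|\sH_j\BV(\bv)=H_j$. If $\BV(\bv)$ is an eigenvector, its eigenvalues are therefore the $H_j$, and \eqref{MBE} follows from proposition~\ref{P-spec}.

(c) Let $H$ be one of the finitely many joint eigenvalues. All $H_j$ are nonzero, because $\sH_1\cdots\sH_L=J^{\otimes L}$. We must solve $1/f(\bv^1,\theta_j)=d_1/H_j$. The left hand sides vanish at $\bv^1=\bth$, where their Jacobian matrix is diagonal and invertible. For small $d_1\ne0$ there is thus a solution close to $\bth$ with $v^1_j\ne\theta_j$. The family $\{\bth,\bv^1\}$ is then regular, and all $E^1_j$ are nonzero.

In the same way we solve $1/f(\bv^{k+1},v^k_j)=d_{k+1}/E^k_j$ for $k=1,\dots,N-2$ in turn. We take each $d_{k+1}$ small enough for the whole family to stay regular. So the set of $(d_1,\dots,d_{N-1})$ that admit a regular solution is Zariski dense. It is constructible, and hence contains a nonempty Zariski open set. It remains to use (b) and the uniqueness in proposition~\ref{P-spec}.
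\end{proof}

For $N=2$ and invertible $J$, equations \eqref{MBE} read $\det J/H_j+\sum_k\Gamma_{jk}H_k=\tr J$. This is a form of the inhomogeneous Bethe equations given in \cite[section~4.2]{BS19a}.

\subsection{Determinant representation}

Assume in addition that the covector $e^1$ is cyclic for $J$. Let $A_*$, $B_*$ and $s_*$ be given by the construction above for $J^t$, with parameters $\tilde d_k$, and put $\tilde A=B_*^t$, $\tilde B=A_*^t$. Then $\CV(\bu)^t$ is the modified Bethe vector of the reversed chain with twist $J^t$, so theorem~\ref{T-chain} applies to it. We call $\CV(\bu)$ {\it on-shell} if $\bu$ is semi-on-shell for the parameters $\tilde d_k$ and $H'_j=\tilde d_1f(\bu^1,\theta_j)$ solves \eqref{MBE}.

Define a polynomial $\varphi$ of degree less than $N$ by $\omega=\varphi(J)s_*^t$. Define an $L\times L$ matrix $M$ by
\begin{equation}\label{M}
M(H,H')=\sum_{m=0}^{N-1}\chi_m\bigl(\cL(H)\bigr)\diag\bigl(\Gamma\cL(H')^m\one\bigr),\qquad
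\frac{\chi(x)-\chi(y)}{x-y}=\sum_{m=0}^{N-1}\chi_m(x)y^m .
\end{equation}

\begin{thm}\label{T-det}
Let $\CV(\bu)$ be on-shell and $\BV(\bv)$ semi-on-shell. Then
\begin{equation}\label{det}
S(\bu|\bv)=\det_L\varphi\bigl(\cL(H')\bigr)\;\det_LM(H,H').
\end{equation}
For $H=H'$ the matrix $M$ is the Jacobian matrix of the left hand side of \eqref{MBE} with respect to $H$.
\end{thm}

\begin{proof}
By proposition~\ref{P-spec}, $\CV(\bu)$ equals $\langle s|\det M(\sH,H')$ multiplied by the number $\CV(\bu)|\omega\rangle$. By theorem~\ref{T-chain}(a) and proposition~\ref{P-H}(iv), this number is
\[
\CV(\bu)\,\varphi(J)^{\otimes L}|s_*^t\rangle=\det\varphi\bigl(\cL(H')\bigr).
\]
The polynomial $\det M(H,H')$ has degree less than $N$ in each $H_j$, again by proposition~\ref{P-spec}. Hence proposition~\ref{P-H}(ii) and \eqref{key} give $\langle s|\det M(\sH,H')\BV(\bv)=\det M(H,H')$. The last statement follows from \eqref{Bez}.
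\end{proof}

Since $\det(\cL(H')-z)=\tilde d_1^{\,L}K^{(z/\tilde d_1)}(\bu^1|\bth)$, the first factor in \eqref{det} is, up to a constant, a product of at most $N-1$ modified Izergin determinants. For $N=2$ and invertible $J$, equations \eqref{MBE} give $M=\cL(H)-\det J\,\diag(H')^{-1}$. The second factor is then proportional to $K^{(z)}(\{\bu,\bv\}|\bth)$ with $z=\det J/(d_1\tilde d_1)$, as in \cite[Theorem~4.2]{BS19a}. Equation \eqref{key} shows that semi-on-shell vectors are separate states in the basis of \cite{MN19}. Thus \eqref{det} can be compared with the determinants of \cite{CGL19,GLR21}, which have size $(N-1)L$.

\subsection{Finite-dimensional representations}

We return to the general chain \eqref{model}, with arbitrary inhomogeneities. Let $B=I$ and $A=\Xi J$, where $\Xi$ has zero last row and is chosen so that $A$ is upper triangular. If $J$ is invertible, then any upper triangular $A$ with zero last row is allowed, so the numbers $d_k=A_{kk}$ are free. We call them {\it non-resonant} if a sum of $L$ eigenvalues of $J$ never equals a sum of $L$ numbers taken from the $d_k$ and the eigenvalues of $J$, with at least one $d_k$. Repetitions are allowed in both sums.

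\begin{thm}\label{T-rep}
Let $J$ have a cyclic covector, and let the $d_k$ be non-resonant. Let $\bv$ be semi-on-shell, with $\#\bv^k=\sum_\alpha\min(k,l_\alpha)$ and
\begin{equation}\label{MBE2}
\chi\bigl(\cL(E^{N-1}|\bv^{N-1})\bigr)\one=0 .
\end{equation}
Let $\Phi\in U(\bv^{N-1})$ be the eigenvector of the fundamental chain with twist $J$ and eigenvalues $E^{N-1}_j$. Then $\Psi=\BV(\bv;\Omega\Phi)$, where $\Omega=I-\Xi$, satisfies
\begin{equation}\label{eig}
\cT(u)\Psi=\Bigl(\widehat\Lambda(u)-\sum_{k<N}d_k\Bigr)\Psi ,
\end{equation}
with $\widehat\Lambda$ given by \eqref{Lam} at $J'=J$.

Suppose further that $J_{ij}=\zeta_iJ_{Nj}$ for all $i>j$, where $\zeta$ is a vector with $\zeta_N=1$, and that $\Xi=I-\zeta e^N$. Then \eqref{eig} holds for the modified Bethe vector $\BV(\bv)$ with $B=(e_1,\dots,e_{N-1},\zeta)$.
\end{thm}

\begin{proof}
We use proposition~\ref{P-proj} with $U'=U$ and $J'=J$. The map $\iota y=(\Xi y,y)$ satisfies $\pi\iota=I$ and $\widehat J\iota=\iota J$. Thus $\widehat U=U_0\oplus\iota U$ is a $\widehat J$-invariant decomposition, and the eigenvalues of $\widehat J$ on $U_0$ are the $d_k$.

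Consider the coefficients of $c/u$ at $u\to\infty$. For $\widehat\cT(u)$ this coefficient is $\widehat J_1+\dots+\widehat J_L$, acting on $\widehat\cH\subset\widehat U^{\otimes L}$. The first sum in \eqref{Lam} does not contribute, because $\#\bv^k-\#\bv^{k-1}$ is the number of $\alpha$ with $l_\alpha\ge k$. The remaining terms form an eigenvalue of a fundamental chain with twist $J$ and $\#\bv^{N-1}=L$ sites. They contribute a sum of $L$ eigenvalues of $J$.

By non-resonance, $\widehat\Psi$ has no component with a tensor factor in $U_0$. Hence $\widehat\Psi=\iota\pi\widehat\Psi=\iota\Psi$. On $\iota\cH$, the part $U_0$ of the auxiliary space contributes the constant $\sum d_k$ to $\widehat\cT(u)$, and the part $\iota U$ contributes $\cT(u)$. This proves \eqref{eig}.

In the last case, $\Xi J$ is indeed upper triangular, and $\Omega\Phi=\bigl(\langle e^N|\Phi\bigr)\,\zeta[\bv^{N-1}]$. By proposition~\ref{P-spec}, the scalar factor is nonzero if $e^N$ is cyclic. If it were not cyclic, $J$ would have an eigenvector $y\in U_0$, say $Jy=\kappa y$. Then $Ay=\kappa\,\Xi y=\kappa y$, so $\kappa$ would be one of the $d_k$. This contradicts non-resonance.
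\end{proof}

\begin{rmk}
The vector $\Psi$ lies in the submodule generated by $\rvec$, so \eqref{eig} also holds in its irreducible quotient. A vector $\zeta$ as in the theorem always exists for $N=2$, and it exists for $N=3$ whenever $J_{31}\ne0$. If all $l_\alpha=1$, we may work in the basis dual to \eqref{Newton}, where $\zeta=b_N$ is suitable for every $N$. This includes the homogeneous chain.
\end{rmk}

\section*{Conclusion}

We have extended the scalar product formula of \cite{BSV18} to any rank and to independent twists. No new special function is needed, since all the coefficients are assembled from modified Izergin determinants. The same modified Bethe vectors give all the eigenvectors of the inhomogeneous fundamental chain with a generic twist.

Several questions remain open. For the general representations of theorem~\ref{T-rep} we have not proved that the vectors are nonzero or that they give all the eigenvectors. The determinant representation is established for the fundamental chain only, and it requires equations \eqref{semi} for the second vector. Finally, our proofs rely on \eqref{inv}, so they do not apply as they stand to trigonometric $R$-matrices.

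\appendix

\section{Spectrum of the fundamental chain}\label{A-H}

The basis generated by the operators $\sH_j$, and a description of the spectrum by $L$ equations of degree $N$, are due to \cite{MN19}, where the data are generic. The relation between the spectra of $\cL$ and $J$ is due to \cite{GZZ14}. Closed equations for the ordinary first-level Bethe roots are discussed in \cite{LS18,ABG26}. We prove the statements that we need directly, for every regular $\bth$ and any $N=\dim U\ge1$.

We identify $\cH$ with $U(\bth)$ in the ordering $(\theta_1,\dots,\theta_L)$, and write $J_j$ for $J$ acting at site $j$. The residue in \eqref{Hdef} gives
\begin{equation}\label{Hj}
\sH_j=\sR_{j,j-1}\cdots\sR_{j1}\,J_j\,\sR_{jL}\cdots\sR_{j,j+1}.
\end{equation}
Thus $\sH_j$ acts on a covector as follows. We write the covector in an ordering where $\theta_j$ is first, multiply it by $J_j$, and read the resulting tensor in the ordering where $\theta_j$ has been moved to the end. By iteration, the same rule describes a product of distinct operators $\sH_j$, with a block of parameters in place of $\theta_j$. In particular, $\sH_1\cdots\sH_L=J^{\otimes L}$.

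For polynomials $Q$ and $F$ in $L$ variables we write $Q\sim F$ if
\[
\langle s|Q(J_1,\dots,J_L)=\langle s|F(\sH_1,\dots,\sH_L)
\]
for all spaces $U$, all twists $J$ and all covectors $s$.

\begin{prop}\label{P-H}
The operators $\sH_j$ have the following properties.
\begin{enumerate}
\item[(i)] For every $Q$ there is an $F$ with $Q\sim F$.
\item[(ii)] For every $F$ there is a $Q\sim F$ whose total degree and largest degree in one variable do not exceed those of $F$.
\item[(iii)] If $J$ has a cyclic covector, then $\chi(\cL(\sH))\one=0$.
\item[(iv)] If $J$ has a cyclic covector, then $\varphi(J)^{\otimes L}=\det\varphi(\cL(\sH))$ for every polynomial $\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
Permutations fix $\langle s|$, so they act on $\langle s|Q$ by permuting the variables $x_j$ of $Q$.

(i) We use induction on the degree of a monomial $Q$ and, within one degree, descending induction on the largest index $j$ of a variable that occurs in $Q$. Write $Q=x_jQ_0$. By the first induction, $\langle s|Q_0(\sR_{j,j-1}\cdots\sR_{j1})^{-1}=\langle s|F_0(\sH)$ for some $F_0$. Then
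\[
\langle s|F_0(\sH)\sH_j=\langle s|Q\,\sR_{jL}\cdots\sR_{j,j+1}.
\]
The right hand side consists of a nonzero multiple of $Q$ and of monomials of the same degree that contain some $x_l$ with $l>j$. The second induction applies to those.

(ii) A monomial in the $\sH_j$ with largest exponent $r$ is a product of $r$ square-free monomials. By the rule above, each of them is a square-free monomial in the $J_j$, of the same degree, placed between two products of $\sR$-matrices.

(iii) Apply \eqref{W22} to the $2\times2$ permutation matrix, and compose with the map $U\to\CC^2$ that has rows $s$ and $y$. This gives, for any covector $y$,
\[
y[\theta_j]\otimes s[\bth_j]=\sum_k\Gamma_{jk}\;s[\bth_k]\otimes y[\theta_k].
\]
For $y=s$ we get $\Gamma\one=\one$. The operator $\sH_j$ sends the left hand side to $s[\bth_j]\otimes(yJ)[\theta_j]$. By induction on $m$,
\[
s[\bth_j]\otimes(sJ^m)[\theta_j]=\langle s|\bigl(\cL(\sH)^m\one\bigr)_j .
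\]
Hence $\langle s|$ annihilates the components of $\chi(\cL(\sH))\one$. If $s$ is cyclic for $J$, then $\langle s|$ is cyclic for the $\sH_j$ by (i), and these operators vanish.

(iv) Proposition~\ref{P-W}(iii) gives
\[
\langle s|(J-z)^{\otimes L}=\sum_{\bth\Rightarrow\{\bth_\so,\bth_\st\}}(-z)^{\#\bth_\st}f(\bth_\so,\bth_\st)\;
s[\bth_\st]\otimes(sJ)[\bth_\so].
\]
The last covector equals $\langle s|\prod_{\theta_j\in\bth_\so}\sH_j$. As in \eqref{K}, $f(\bth_\so,\bth_\st)$ is the principal minor of $\Gamma$ on $\bth_\so$. So the sum is $\langle s|\det(\cL(\sH)-z)$. Since $(J-z)^{\otimes L}$ commutes with the $\sH_j$, cyclicity proves the claim for linear $\varphi$. Both sides are multiplicative in $\varphi$.
\end{proof}

\begin{prop}\label{P-spec}
Let $s$ be a cyclic covector of $J$, and define $\omega$ by $sJ^m\omega=\delta_{m,N-1}$ for $0\le m<N$. Then $H'$ is a joint eigenvalue of the $\sH_j$ if and only if $\chi(\cL(H'))\one=0$. The right and left eigenvectors are then unique up to a factor, and have nonzero pairings with $\langle s|$ and $|\omega\rangle$ respectively. The left eigenvector whose pairing with $|\omega\rangle$ equals $1$ is $\langle s|\det M(\sH,H')$. The polynomial $\det M(H,H')$ has degree less than $N$ in each $H_j$.
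\end{prop}

\begin{proof}
The equations are necessary by proposition~\ref{P-H}(iii). Since $\langle s|$ is cyclic, a right eigenvector is determined by its pairing with $\langle s|$. Transposition turns the chain into the reversed chain with twist $J^t$, which gives the same statement for left eigenvectors and $|\omega\rangle$.

Put $\cL=\cL(H)$ and $\cL'=\cL(H')$. Since $\Gamma\one=\one$, we have $M=\cL^{N-1}+\sum_{r<N-1}\cL^rD_r$ with matrices $D_r$ independent of $H$. Block row operations give
\[
\det M=\det\begin{pmatrix}\cL&&&D_0\\-I&\cL&&D_1\\&\ddots&\ddots&\vdots\\&&-I&\cL+D_{N-2}\end{pmatrix}.
\]
Each $H_j$ enters linearly in $N-1$ rows of this matrix, which proves the bound on the degree. The term of highest total degree is $(\det\cL)^{N-1}=(H_1\cdots H_L)^{N-1}$.

From $\chi(\cL)-\chi(\cL')=\sum_m\chi_m(\cL)(\cL-\cL')\cL'^{\,m}$ and $\cL-\cL'=\diag(H-H')\Gamma$ we obtain
\begin{equation}\label{Bez}
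\chi(\cL)\one-\chi(\cL')\one=M(H,H')\,(H-H').
\end{equation}
Let $\chi(\cL')\one=0$. Multiply \eqref{Bez} by the adjugate of $M$ and substitute $H=\sH$. By proposition~\ref{P-H}(iii), $\det M(\sH,H')(\sH_j-H'_j)=0$ for all $j$.

It remains to compute $\langle s|\det M(\sH,H')|\omega\rangle$. A monomial in the $J_j$ of total degree less than $(N-1)L$ has an exponent less than $N-1$, so it vanishes between $\langle s|$ and $|\omega\rangle$. By proposition~\ref{P-H}(ii), only the top term $(J^{N-1})^{\otimes L}$ contributes, and it gives $1$. Thus $\langle s|\det M(\sH,H')$ is a nonzero left eigenvector. Commuting operators in finite dimension have the same left and right joint eigenvalues, so a right eigenvector exists too.
\end{proof}

\section{Nested Bethe ansatz with a free last level}\label{A-nest}

We use the following step of the nested ansatz \cite{KR83}. Write a solution of the RTT relation of size $r$ as $\bigl(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{smallmatrix}\bigr)$, with $\mathsf a$ of size one. The subspace $\cH_0$ on which $\mathsf c(u)=0$ and $\mathsf a(u)=\lambda(u)$ is invariant under the entries of $\mathsf d$. For a regular set $\bv$ put $R_{0,\bv}(u)=R_{0n}(u,v_n)\cdots R_{01}(u,v_1)$. Let $\psi\in(\CC^{r-1})^{\otimes n}\otimes\cH_0$ satisfy
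\[
\tr_0\bigl(\mathsf d_0(u)R_{0,\bv}(u)\bigr)\psi=\tau(u)\psi .
\]
If $\lambda(u)f(\bv,u)+\tau(u)$ has no poles at the points $v_j$, then the trace of the original matrix acts on $\mathsf b_1(v_1)\cdots\mathsf b_n(v_n)\psi$ as multiplication by this function.

In the setting of proposition~\ref{P-proj}, let $\nu^{(k)}$ be the block with indices $\ge k$ of
\[
\hat\nu_0(u)R_{0,\bv^1}(u)\cdots R_{0,\bv^{k-1}}(u).
\]
For $k<N$, let $|k\rangle$ be the tensor product of $\rvec$ with the vectors $b_2[\bv^1],\dots,b_k[\bv^{k-1}]$. Start with an auxiliary index $\ge k$. A permutation term in $R_{0,\bv^l}$ with $l<k-1$ makes this index smaller than $k$, and the following $R$-matrices keep it so. Such terms vanish, because $\hat\nu$ is block triangular on $\rvec$.

It follows that $|k\rangle$ lies in the subspace $\cH_0$ of $\nu^{(k)}$, with $\lambda(u)=d_k\lambda_k(u)f(u,\bv^{k-1})$. For the same reason, $\nu^{(N)}$ acts on the tensor product of $|N-1\rangle$ and $U'(\bv^{N-1})$ as $J'R_{0,\bv^{N-1}}(u)$. Starting from $\Phi$, we can therefore apply the step above for $k=N-1,\dots,1$. The eigenvalues add up to \eqref{Lam}.

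In the resulting vector, all the $R$-matrices can be moved to the right of the monodromy matrices. There they multiply to $\ff(\bv)$ times the transition from the ordering $(\bv^{N-1},\dots,\bv^1)$ to $(\bv^1,\dots,\bv^{N-1})$. Hence this vector is $\widehat\BV(\bv;\Phi)$.

\begin{thebibliography}{99}

\bibitem{BP15} S.~Belliard and R.~A.~Pimenta, {\it Slavnov and Gaudin--Korepin formulas for models without $U(1)$ symmetry: the twisted XXX chain}, SIGMA {\bf 11} (2015) 099, arXiv:1506.06550.

\bibitem{BSV18a} S.~Belliard, N.~A.~Slavnov and B.~Vallet, {\it Modified algebraic Bethe ansatz: twisted XXX case}, SIGMA {\bf 14} (2018) 054, arXiv:1804.00597.

\bibitem{BSV18} S.~Belliard, N.~A.~Slavnov and B.~Vallet, {\it Scalar product of twisted XXX modified Bethe vectors}, J. Stat. Mech. (2018) 093103, arXiv:1805.11323.

\bibitem{BS19a} S.~Belliard and N.~A.~Slavnov, {\it Scalar products in twisted XXX spin chain. Determinant representation}, SIGMA {\bf 15} (2019) 066, arXiv:1906.06897.

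\bibitem{BS19b} S.~Belliard and N.~A.~Slavnov, {\it Why scalar products in the algebraic Bethe ansatz have determinant representation}, JHEP {\bf 10} (2019) 103, arXiv:1908.00032.

\bibitem{BS21} S.~Belliard and N.~A.~Slavnov, {\it Overlap between usual and modified Bethe vectors}, Theor. Math. Phys. {\bf 209} (2021) 1387, arXiv:2106.00244.

\bibitem{BH25} S.~Belliard and A.~Hutsalyuk, {\it Full counting statistics for twisted XXX spin chains}, arXiv:2509.13928.

\bibitem{BPS24} S.~Belliard, R.~A.~Pimenta and N.~A.~Slavnov, {\it Modified rational six vertex model on the rectangular lattice}, SciPost Phys. {\bf 16} (2024) 009, arXiv:2310.05850.

\bibitem{Res86} N.~Yu.~Reshetikhin, {\it Calculation of the norm of Bethe vectors in models with $SU(3)$ symmetry}, Zap. Nauchn. Sem. LOMI {\bf 150} (1986) 196.

\bibitem{HLPRS17} A.~Hutsalyuk, A.~Liashyk, S.~Z.~Pakuliak, E.~Ragoucy and N.~A.~Slavnov, {\it Scalar products of Bethe vectors in the models with $\mathfrak{gl}(m|n)$ symmetry}, Nucl. Phys. B {\bf 923} (2017) 277, arXiv:1704.08173.

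\bibitem{Whe14} M.~Wheeler, {\it Scalar products in generalized models with $SU(3)$-symmetry}, Commun. Math. Phys. {\bf 327} (2014) 737.

\bibitem{BPRS12} S.~Belliard, S.~Pakuliak, E.~Ragoucy and N.~A.~Slavnov, {\it Highest coefficient of scalar products in $SU(3)$-invariant integrable models}, J. Stat. Mech. (2012) P09003.

\bibitem{GLS17} N.~Gromov, F.~Levkovich-Maslyuk and G.~Sizov, {\it New construction of eigenstates and separation of variables for $SU(N)$ quantum spin chains}, arXiv:1610.08032.

\bibitem{MN19} J.~M.~Maillet and G.~Niccoli, {\it Complete spectrum of quantum integrable lattice models associated to $Y(gl_n)$ by separation of variables}, arXiv:1810.11885.

\bibitem{RV19} P.~Ryan and D.~Volin, {\it Separated variables and wave functions for rational $gl(N)$ spin chains in the companion twist frame}, arXiv:1810.10996.

\bibitem{CGL19} A.~Cavagli\`a, N.~Gromov and F.~Levkovich-Maslyuk, {\it Separation of variables and scalar products at any rank}, arXiv:1907.03788.

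\bibitem{GLR21} N.~Gromov, F.~Levkovich-Maslyuk and P.~Ryan, {\it Determinant form of correlators in high rank integrable spin chains via separation of variables}, arXiv:2011.08229.

\bibitem{LS18} A.~Liashyk and N.~A.~Slavnov, {\it On Bethe vectors in $\mathfrak{gl}_3$-invariant integrable models}, arXiv:1803.07628.

\bibitem{MS96} J.~M.~Maillet and J.~Sanchez de Santos, {\it Drinfel'd twists and algebraic Bethe ansatz}, arXiv:q-alg/9612012.

\bibitem{RTV15} R.~Rim\'anyi, V.~Tarasov and A.~Varchenko, {\it Partial flag varieties, stable envelopes and weight functions}, Quantum Topol. {\bf 6} (2015) 333.

\bibitem{FZ00} S.~Fomin and A.~Zelevinsky, {\it Total positivity: tests and parametrizations}, Math. Intelligencer {\bf 22} (2000) 23.

\bibitem{KR83} P.~P.~Kulish and N.~Yu.~Reshetikhin, {\it Diagonalisation of $GL(N)$ invariant transfer matrices and quantum $N$-wave system (Lee model)}, J. Phys. A {\bf 16} (1983) L591.

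\bibitem{TV13} V.~Tarasov and A.~Varchenko, {\it Combinatorial formulae for nested Bethe vectors}, SIGMA {\bf 9} (2013) 048.

\bibitem{Mol07} A.~Molev, {\it Yangians and Classical Lie Algebras}, Amer. Math. Soc., Providence, 2007.

\bibitem{GZZ14} A.~Gorsky, A.~Zabrodin and A.~Zotov, {\it Spectrum of quantum transfer matrices via classical many-body systems}, arXiv:1310.6958.

\bibitem{ABG26} G.~Arutyunov, H.~Babujian and M.~Gao, {\it Bethe ansatz without nesting}, arXiv:2607.11617.

\end{thebibliography}

\end{document}
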